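\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}

\title{Steady compressible water waves that touch themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the compressible Euler equations with surface tension have
stationary splash singularities at every subsonic Mach number. In finite depth,
with zero or small gravity, these solutions are joined to a uniform stream by a
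continuum of periodic waves that includes overhanging ones. Without gravity they
also exist in infinite depth. We show as well that subsonic gravity waves cannot
overhang when there is no surface tension.
\end{abstract}

\section{Introduction}

This paper asks whether the free surface of a steady compressible fluid can fold
over and touch itself. The fluid fills a region $\Omega\subset\R^2$ between a
horizontal bed $\Bc$ and a free surface $\Sc$. Its velocity $u$ and its density
$\rho>0$ satisfy
\begin{subequations}\label{euler}
\begin{align}
\rho(u\cdot\nabla)u=-\nabla p(\rho)-g\rho\,e_2\quad&\text{in }\Omega,\\
\nabla\cdot(\rho u)=0\quad\text{and}\quad\nabla^\perp\cdot u=0\quad&\text{in }\Omega,\\
u\cdot n=0\quad&\text{on }\Sc\cup\Bc,\\
P-p(\rho)=\sigma\ka\quad&\text{on }\Sc.
\end{align}
\end{subequations}
Here $g$ is the gravity, $\sigma$ is the surface tension, $n$ is the outer
normal, and $\ka$ is the curvature of $\Sc$, counted positive at a trough. We fix
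once and for all a smooth pressure law $p:(0,\infty)\to\R$ with
\begin{equation}\label{law}
p'>0,\qquad 2p'+\rho p''\ge0,
\end{equation}
and an ambient pressure $P=p(\rho_*)$ in its range. Condition \eqref{law} holds
for polytropic and isothermal gases, for Tait's law for liquids and for the
Chaplygin gas. The speed of sound is $a=\sqrt{p'(\rho)}$, the Mach number is
$M=|u|/a$, and the flow is subsonic where $M<1$.

Self-touching surfaces, called splashes, have been studied in detail for
incompressible fluids. Castro, C\'ordoba, Fefferman, Gancedo and
G\'omez-Serrano \cite{CCFGG} proved that they can form in finite time. Steady
examples occur among the explicit capillary waves of Crapper \cite{Cr} and
Kinnersley \cite{Ki}. Akers, Ambrose and Wright \cite{AAW} and de Boeck
\cite{dB} perturbed Crapper's overhanging waves. C\'ordoba, Enciso and Grubic
obtained stationary splashes with small gravity \cite{CEG1} and with a light
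second fluid \cite{CEG2}. For constant vorticity, Hur and Wheeler \cite{HW}
found touching waves near an explicit family, and Cadiot and Haziot \cite{CH}
followed a branch from flat water to self-contact with computer assistance. The
global bifurcation theorems for capillary-gravity waves in \cite{ASW,WW} allow
self-intersection, but only as one of several alternatives.

Much less is known for compressible fluids. Ramadan and Walsh \cite{RW} recently
constructed traveling waves for \eqref{euler} with $\sigma=0$, by continuing
nondegenerate incompressible waves in the Mach number. Their global curves may
close up, become unbounded, or approach stagnation or a sonic point, and they
leave open whether these curves contain overhanging waves. They also note that
their local argument adapts to $\sigma>0$, which concerns Mach numbers close to
zero.

We show that subsonic waves do overhang and splash when $\sigma>0$, with no
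smallness condition on the Mach number, and that subsonic gravity waves never
overhang when $\sigma=0$. By a \emph{wave} we mean a solution of \eqref{euler}
that is smooth and subsonic up to the boundary, periodic in $x$, and symmetric
about a vertical line. We measure its depth by
\[
h:=2\pi\,\frac{\text{mass flux}}{\text{increment of the velocity potential over one period}}.
\]
The wavelength is one of the unknowns. A wave \emph{overhangs} if the horizontal
component of the tangent to $\Sc$ changes sign. It has a \emph{splash} if $\Sc$
is a smooth regular curve with exactly one double point per period, where two
arcs touch without crossing and enclose a bubble. In that case $u$ and $\rho$ are
required to be smooth up to each of the two arcs.

Our main result is the following.

\begin{theorem}\label{T1}
Let $\sigma>0$, $h>0$ and $m\in(0,1)$. There is $g_0>0$ such that, for each
$|g|\le g_0$, problem \eqref{euler} has a compact connected set $\Cc$ of waves
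with depth parameter $h$ and Mach number $m$ at the troughs, with these
properties.
\begin{enumerate}
\item[(i)] $\Cc$ contains a uniform stream and a wave with a splash. The contact
is quadratic and lies vertically above a trough.
\item[(ii)] $\Cc$ is the closure of a connected set of waves with embedded
surface, some of which overhang.
\item[(iii)] No wave in $\Cc$ has a stagnation point. Each non-flat one has one
crest and one trough per period, and its curvature decreases strictly from trough
to crest.
\end{enumerate}
If $g=0$, all these waves satisfy $M\le m$ everywhere.
\end{theorem}

The topology is that of smooth convergence of the unknowns of Problem~\ref{Prob}
below. The theorem covers the whole subsonic range, as do the classical results
of Shiffman \cite{Sh} and Bers \cite{Be1} on flows past a fixed profile. We do
not treat the sonic case $m=1$, and the constant $g_0$ is not explicit.

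Our estimates are uniform for large $h$, and this gives a splash in deep water.

\begin{theorem}\label{T2}
Let $\sigma>0$, $g=0$ and $m\in(0,1)$. There is a wave of infinite depth that has
a splash and no stagnation points, with $M\le m$ everywhere and $M=m$ at the
troughs. It converges exponentially to a uniform horizontal stream as
$y\to-\infty$.
\end{theorem}

The last result shows that surface tension is needed. It extends a theorem of
Spielvogel \cite{Sp} to compressible fluids, and answers the question of
\cite{RW} in the negative for subsonic periodic waves.

\begin{theorem}\label{T3}
Let $\sigma=0$ and $g>0$. Consider a periodic solution of \eqref{euler} for which
$\Sc$ is an embedded $C^2$ curve, $u,\rho\in C^1(\overline\Omega)\cap
C^2(\Omega)$, and $M<1$ in $\overline\Omega$. Then $\Sc$ is the graph of a $C^2$
function of $x$.
\end{theorem}

To prove Theorem~\ref{T1} we pass to a fixed strip, where the equations still
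make sense when the surface crosses itself. Admitting such formal solutions, and
then locating a splash by continuity between embedded and crossing ones, is a
technique from \cite{CEG1}, also used in \cite{HW}. In those papers the crossing
solutions are perturbations of explicit ones. For a general pressure law we have
no explicit family, so we obtain them from an a priori estimate. When $g=0$, the
monotonicity of the speed between trough and crest is preserved under
continuation. We show that a monotone solution must cross itself once the ratio
of its extreme speeds is large (Proposition~\ref{Pcross}), and we use the
logarithm of this ratio as the parameter in a degree argument. Combining degree
theory with a preserved sign is a standard device for gravity waves
\cite{KN,CS}.

Section~\ref{S2} contains the reformulation. Theorems \ref{T1}, \ref{T2} and
\ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

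\section{Setting up the problem}\label{S2}

\subsection{The streamline formulation}

Until Section~\ref{S5} we take $\sigma=1$. This is achieved by rescaling lengths,
which multiplies $g$ by a positive constant. We write $z=x+iy$ and
$u=qe^{i\theta}$, with $q=e^\tau$.

Let $H$ be the enthalpy, defined by $H'(\rho)=p'(\rho)/\rho$. For an irrotational
flow the momentum equation says that $H(\rho)+\frac12q^2+gy$ is constant. Place
the origin at a trough, where the density has an unknown value $\rho_0$ and the
speed is
\[
q_0:=m\,a(\rho_0).
\]
Then
\begin{equation}\label{bern}
\rho=R\big(\tfrac12q^2+gy\big),\qquad
R(e):=H^{-1}\big(H(\rho_0)+\tfrac12q_0^2-e\big).
\end{equation}
The function $R$ is smooth on an open interval, and $R'=-R/a^2$.

As is usual in gas dynamics \cite{Be2}, we take the velocity potential $\la\xi$
and the mass stream function $\la\eta$ as coordinates. The constant $\la>0$ is
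chosen so that the period in $\xi$ is $2\pi$. We set
\[
D:=\R\times[-h,0],\qquad D_+:=[0,\pi]\times[-h,0],
\]
and call $\{\eta=0\}$ the top and $\{\eta=-h\}$ the bottom. The physical position
is given by
\begin{equation}\label{z}
z_\xi=\frac{\la e^{i\theta}}{q},\qquad
z_\eta=\frac{i\la e^{i\theta}}{\rho q},\qquad z(0,0)=0.
\end{equation}
These equations are compatible if and only if $\theta_\xi=\rho\tau_\eta$ and
$\rho\theta_\eta=-\tau_\xi-\rho_\xi/\rho$. By \eqref{bern},
$\rho_\xi/\rho=-(q^2\tau_\xi+gy_\xi)/a^2$. The curvature of the surface is
$\ka=q\theta_\xi/\la$.

For odd $\theta$, we can compute $y$ from the other unknowns through
\begin{equation}\label{y}
\begin{gathered}
y_\eta(0,\eta)=\frac{\la}{q\,R(\frac12q^2+gy)}\bigg|_{(0,\eta)},\qquad y(0,0)=0,\\
y(\xi,\eta)=y(0,\eta)+\la\int_0^\xi\frac{\sin\theta}{q}(\xi',\eta)\,d\xi'.
\end{gathered}
\end{equation}
With $y$ and $\rho$ defined by \eqref{y} and \eqref{bern}, and with
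$A:=(1-M^2)/\rho$, we are led to the following problem.

\begin{problem}\label{Prob}
Find $\la,\rho_0>0$ and smooth functions $\tau,\theta$ on $D$, $2\pi$-periodic
and respectively even and odd in $\xi$, such that $M<1$, $\tau(0,0)=\log q_0$,
and
\begin{subequations}\label{sys}
\begin{align}
\theta_\xi=\rho\tau_\eta,\qquad
\theta_\eta=-A\tau_\xi+\frac{g\la\sin\theta}{\rho qa^2}\quad&\text{in }D,\label{sysa}\\
\theta_\xi=\la\,\frac{P-p(\rho)}{q}\quad&\text{on the top},\label{sysb}\\
\theta=0\quad&\text{on the bottom}.
\end{align}
\end{subequations}
\end{problem}

Given a solution, \eqref{sysa} makes \eqref{z} compatible. The resulting map $z$
is an orientation preserving local diffeomorphism, and its imaginary part is the
function \eqref{y}. It is symmetric about $\xi=0$ and satisfies
$z(\xi+2\pi,\eta)=z(\xi,\eta)+\Lambda$ for some $\Lambda>0$. It sends the bottom
to a horizontal line, and the segments $\xi=0$ and $\xi=\pi$ into the lines $x=0$
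and $x=\Lambda/2$. If $z$ is injective in the interior of $D$, then
$u=qe^{i\theta}$ and $\rho$ solve \eqref{euler} in its image.

\subsection{Geometry of the free surface}

Write $\Theta(\xi):=\theta(\xi,0)$ and $X(\xi):=x(\xi,0)$, and regard $\ka$ as a
function of $\xi$. The quantity that detects self-intersections is
\begin{equation}\label{Gamma}
\Gamma:=\min_{0\le\xi\le\pi}\frac{X(\xi)}{\xi}
=\min_{0\le\xi\le\pi}\ \la\int_0^1\frac{\cos\theta}{q}(s\xi,0)\,ds.
\end{equation}
A similar reduction to the trough line is used for gravity waves in \cite{CSV}.

\begin{lemma}\label{Lgeo}
Consider a solution of Problem~\ref{Prob} with $\ka'<0$ on $(0,\pi)$ and
$\Gamma\ge0$. Then $0<\Theta<\pi$ on $(0,\pi)$. If $\Gamma>0$, then $z$ is
injective on $D$. If $\Gamma=0$, then $\max\Theta>\pi/2$, and $X$ has exactly one
zero $\xi_*$ in $(0,\pi]$, at which $X'=0<X''$. In that case the only pairs of
points identified by $z$ are $(2\pi k\pm\xi_*,0)$, $k\in\mathbb Z$, so the
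solution is a wave with a splash.
\end{lemma}

\begin{proof}
Since $\Theta'=\la\ka/q$ and $\Theta(0)=\Theta(\pi)=0$, the curvature vanishes at
exactly one point $\xi_c\in(0,\pi)$. Thus $\Theta$ increases strictly on
$[0,\xi_c]$ and decreases strictly on $[\xi_c,\pi]$. On either arc we can use
$\Theta$ as a parameter, and then
\begin{equation}\label{dX}
dX=\frac{\cos\Theta}{\ka}\,d\Theta.
\end{equation}
On the first arc $1/\ka$ is strictly increasing. If $\Theta$ reached $\pi$, we
would have $X=\int_0^\pi\ka^{-1}\cos\Theta\,d\Theta<0$ at that point. Hence
$0<\Theta<\pi$, and $y(\cdot,0)$ increases strictly on $[0,\pi]$.

Next, $x<\Lambda/2$ on $D_+\setminus\{\xi=\pi\}$. Indeed, $x$ has no interior
maximum because $z$ is open. It vanishes on the left side and increases along the
bottom. It has no maximum at a point $(\xi,0)$ with $0<\xi<\pi$, because there
$x_\eta=-\la\sin\Theta/(\rho q)<0$.

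The images of the left side and of the bottom lie in $\{y\le0\}$, while
$y(\xi,0)>0$ for $0<\xi\le\pi$. Therefore $z$ maps $\partial D_+$ injectively
onto a Jordan curve $J$, also when $\Gamma=0$. By the Brouwer degree, each point
inside $J$ has one preimage in $D_+$, and points outside $J$ have none. As $z$ is
open, no interior point is sent to $J$. So $z$ is injective on $D_+$.

Since $\Gamma\ge0$, the inside of $J$ lies in $\{0<x<\Lambda/2\}$. By reflection
and periodicity, $z$ can then only identify pairs $(2\pi k\pm\xi,0)$ with
$0<\xi<\pi$ and $X(\xi)=0$. There are no such pairs if $\Gamma>0$.

If $\Gamma=0$, then $X$ has a zero in $(0,\pi)$. Since $X'=\la\cos\Theta/q$, this
forces $\max\Theta>\pi/2$, so $X$ has exactly two critical points in $(0,\pi)$.
It is positive at the first. Its zero is therefore the second, where
$X''=-\la\Theta'/q>0$.
\end{proof}

\subsection{Monotone capillary waves}\label{Smono}

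In this subsection $g=0$, so $\rho$, $p$, $M$ and $A$ are functions of $q$, for
given $\rho_0$. Write $a_0=a(\rho_0)$. By \eqref{law}, $\rho a$ is nondecreasing
in $\rho$, and hence
\[
H(\rho)-H(\rho_0)\ge\tfrac12a_0^2\big(1-\rho_0^2/\rho^2\big)
\qquad\text{for }\rho\ge\rho_0.
\]
It follows that the density is defined for all $q\in[0,q_0]$, and that
$q^2\le a_0^2(m^2-1+\rho_0^2/\rho^2)$ in this range. This gives
$\rho q\le m\rho_0a_0\le m\rho a$, so
\begin{equation}\label{gas}
\rho_0\le\rho\le\frac{\rho_0}{\sqrt{1-m^2}},\qquad M\le m
\qquad\text{for }0\le q\le q_0.
\end{equation}

Eliminating $\theta$ from \eqref{sys} we get
\begin{equation}\label{tau}
\begin{gathered}
(A\tau_\xi)_\xi+(\rho\tau_\eta)_\eta=0,\\
\rho\tau_\eta=\la F(\tau)\ \text{ on the top},\qquad
\tau_\eta=0\ \text{ on the bottom},
\end{gathered}
\end{equation}
where $F:=(P-p)/q$. We call a solution with $g=0$ \emph{monotone} if $\tau$ is
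not constant and $\tau_\xi\le0$ in $D_+$. Its \emph{amplitude} is
\[
t:=\tau(0,0)-\tau(\pi,0).
\]
By the maximum principle, the extrema of $\tau$ are attained on the top. So $t>0$
and $q_0e^{-t}\le q\le q_0$ in $D$.

Since $\int_0^\pi F(\tau(\xi,0))\,d\xi=0$, there is a speed
$c\in(q_0e^{-t},q_0)$ at which $p=P$, that is, $\rho=\rho_*$. Then \eqref{gas}
gives $\rho_*\sqrt{1-m^2}\le\rho_0\le\rho_*$.

From now on, $C$ denotes positive constants that depend only on $p$, $P$, $m$ and
$\min\{h,1\}$, and $\asymp$ means comparable up to such constants. We have just
seen that $\rho$, $A$ and $q_0$ are $\asymp1$. The derivatives of $\rho$ and $A$
with respect to $\tau$ are bounded by $C$.

As $dp/dq=-\rho q$ and $d(\rho q)/dq=\rho(1-M^2)$, we have
\[
P-p=\int_c^q\rho\tilde q\,d\tilde q,\qquad
qF'(\tau)=\rho q^2-(P-p)=\rho_*c^2+\int_c^q\rho(1-M^2)\tilde q\,d\tilde q.
\]
Using the first expression for $qF'$ when $q\le c$, and the second when $q\ge c$,
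we find
\begin{equation}\label{F}
|F|\asymp\frac{|q^2-c^2|}{q},\qquad F'\asymp q+\frac{c^2}{q}.
\end{equation}
In particular $F'>0$. Since $\Theta'=\la F$, the function $\Theta$ is concave on
$[0,\pi]$.

\begin{lemma}\label{Lpos}
For a monotone solution, $W:=-\rho\tau_\xi/\sin\xi$ extends to a smooth positive
function on $D$, and $\ka'<0$ on $(0,\pi)$. Moreover,
\begin{equation}\label{lam}
\la c\le C,\qquad\la\max_{\eta=0}F'(\tau)\ge1/C.
\end{equation}
\end{lemma}

\begin{proof}
Let $w:=-\rho\tau_\xi$ and $K:=A/\rho$. Differentiating \eqref{tau} in $\xi$
gives
\begin{equation}\label{w}
\begin{gathered}
(Kw)_{\xi\xi}+w_{\eta\eta}=0,\\
w_\eta=\frac{\la F'}{\rho}\,w\ \text{ on the top},\qquad
w_\eta=0\ \text{ on the bottom}.
\end{gathered}
\end{equation}
The function $W=w/\sin\xi$ is smooth, even, periodic and nonnegative. It
satisfies the same boundary conditions as $w$, and
\[
(KW)_{\xi\xi}+2\cot\xi\,(KW)_\xi-KW+W_{\eta\eta}=0.
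\]
If $\xi$ is viewed as the polar angle on the sphere $\mathbb S^3$, the first two
terms are $\Delta_{\mathbb S^3}(KW)$. So this is an elliptic equation with smooth
coefficients on $\mathbb S^3\times[-h,0]$. At a boundary zero of $W$ we would
have $W_\eta=0$. By the strong maximum principle and Hopf's lemma, either $W>0$
everywhere or $W\equiv0$. In the second case \eqref{tau} makes $\tau$ constant.
Thus $W>0$, and $\ka'=\rho q^2\tau_\xi<0$ on $(0,\pi)$.

Now multiply \eqref{w} by $\chi:=\sin\xi\,\cosh k(\eta+h)$, with $k>0$, and
integrate over $D_+$:
\[
\iint_{D_+}(k^2-K)\,w\chi
+\int_0^\pi\Big(\frac{\la F'}{\rho}-k\tanh kh\Big)w\chi\Big|_{\eta=0}\,d\xi=0.
\]
The choice $k^2=\max K$ gives $\la\min F'\le C$, and $F'\ge c/C$ by \eqref{F}.
The choice $k^2=\min K$ gives the second bound in \eqref{lam}.
\end{proof}

\begin{remark}
For the Chaplygin gas $p=-1/\rho$ in infinite depth there are explicit examples,
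which we will not need. The classical substitution $q=1/\sinh\nu$,
$\rho=\tanh\nu$ (see \cite{Be2}) turns \eqref{sysa} into the Cauchy--Riemann
equations for $\nu+i\theta$ as a function of $\zeta=\xi+i\eta$. With
$P=-\coth\nu_\infty$, condition \eqref{sysb} becomes
$\theta_\xi=\la\sinh(\nu_\infty-\nu)/\sinh\nu_\infty$. This is the equation
solved by Crapper \cite{Cr}. Hence
\[
e^{\nu+i\theta}=e^{\nu_\infty}\Big(\frac{1-be^{-i\zeta}}{1+be^{-i\zeta}}\Big)^2,
\qquad\la=\frac{1-b^2}{1+b^2}\sinh\nu_\infty
\]
is a solution whenever $0<b<\tanh(\nu_\infty/4)$. Its Mach number is
$1/\cosh\nu$.
\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{S3}

We first show that monotone solutions of large amplitude cross themselves. This
takes two lemmas. The first keeps the angle away from $\pi$.

\begin{lemma}\label{Langle}
There is $\delta\in(0,\pi/4]$, depending only on $p$, $P$, $m$ and $\min\{h,1\}$,
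such that $\Theta\le\pi-\delta$ on $[0,\pi]$ for every monotone solution with
$\Gamma\ge0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{Lgeo} and \ref{Lpos}, $\max\Theta=\Theta(\xi_c)=\pi-\beta$ for
some $\beta>0$. We may assume that $\beta<\pi/4$. Choose $\xi_1<\xi_c<\xi_2$ with
$\Theta(\xi_1)=\beta$ and $\Theta(\xi_2)=\pi/2$. Concavity gives
$\beta\ge(\pi-\beta)\xi_1/\xi_c$, so $\xi_1\le2\beta$.

On the first arc $q\ge c$ and $1/\ka$ increases. By \eqref{dX},
\[
X(\xi_c)=X(\xi_1)+\int_\beta^{\pi-\beta}\frac{\cos\Theta}{\ka}\,d\Theta
\le X(\xi_1)\le\frac{2\la\beta}{c}.
\]
On the second arc $0<-\ka=p-P\le Cc^2$, and therefore
\[
X(\xi_2)-X(\xi_c)=-\int_{\pi/2}^{\pi-\beta}\frac{|\cos\Theta|}{|\ka|}\,d\Theta
\le-\frac{1-\sin\beta}{Cc^2}.
\]
Since $X(\xi_2)\ge0$, we obtain $1-\sin\beta\le C\la c\beta$. By \eqref{lam},
this bounds $\beta$ from below.
\end{proof}

The second lemma is a scale invariant gradient bound. Let
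$\epsilon:=\frac14\min\{h,1\}$. For $\xi\in(0,\pi)$, set
$r:=\min\{\xi,\pi-\xi\}$. Let $\gamma_\xi$ be the path that descends vertically
from $(\xi,0)$ to $(\xi,-\epsilon r)$ and then runs horizontally to the nearer
side of $D_+$.

\begin{lemma}\label{Lgrad}
For every monotone solution with $\Gamma\ge0$, we have
$|\nabla\tau|\le C\,\Theta(\xi)/r$ on $\gamma_\xi$.
\end{lemma}

\begin{proof}
We treat $\xi\le\pi/2$; the other case is the same with the two sides exchanged.
Put $\omega:=\Theta(\xi)<\pi$, and let $B$ be a disk of radius $\epsilon r/2$
centered on $\gamma_\xi$. It stays above the bottom and lies in
$\{|\xi'|\le9r/8\}$. If it meets the top, it lies in $\{7r/8\le\xi'\le9r/8\}$.

In $D_+$ we have $\theta_\eta=-A\tau_\xi\ge0$, so
$0\le\theta(\xi',\eta)\le\Theta(\xi')$. Since $\Theta$ is concave and vanishes at
$0$ and $\pi$, it follows that
\[
|\theta|\le2\omega\ \text{ in }B\cap D,\qquad
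r|\Theta'|\le C\omega\ \text{ on }[7r/8,\,9r/8].
\]
By \eqref{F} and \eqref{lam}, on this interval we also have
\begin{equation}\label{rF}
\la rF'\le C\la r(|F|+c)\le C(r|\Theta'|+1)\le C.
\end{equation}

Rescale $B$ to the unit disk. In each of the following steps we pass to a smaller
concentric disk.

The function $\theta$ solves the uniformly elliptic equation
$(\theta_\xi/\rho)_\xi+(\theta_\eta/A)_\eta=0$. It is bounded by $2\omega$, and
its values on the top have Lipschitz constant at most $C\omega$. Caccioppoli's
inequality and \eqref{sysa} give
$\|\nabla\tau\|_{L^2}\le C\|\nabla\theta\|_{L^2}\le C\omega$.

Next, $\tau$ solves the divergence form equation in \eqref{tau}, and its conormal
derivative on the top is bounded by $C\omega$. We reflect evenly across the top
and apply the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} to $\tau$ minus
its mean. This gives $[\tau]_{C^\mu}\le C\omega$ for some $\mu>0$.

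Consequently $\rho$ and $A$ are bounded in $C^\mu$. By \eqref{sysb} and
\eqref{rF}, the values of $\theta$ on the top are bounded by $C\omega$ in
$C^{1,\mu}$. The Schauder estimates \cite[Theorem 8.32 and Corollary 8.36]{GT}
now give $|\nabla\theta|\le C\omega$ at the center of the disk. Scaling back and
using \eqref{sysa} proves the lemma.
\end{proof}

\begin{proposition}\label{Pcross}
There is $t_*>0$, depending only on $p$, $P$, $m$ and $\min\{h,1\}$, such that
every monotone solution of amplitude $t\ge t_*$ has $\Gamma<0$.
\end{proposition}

\begin{proof}
We assume $\Gamma\ge0$ and bound $t$. Conservation of vertical momentum says that
the form
\[
\varpi:=\la F\cos\theta\,d\xi+\la\Big(q-\frac F\rho\Big)\sin\theta\,d\eta
\]
is closed. Indeed, by \eqref{sysa} and the identities $F'=\rho q-F$ and
$d\rho/d\tau=-\rho M^2$, both cross derivatives equal
$\la(\rho q-F)\tau_\eta\cos\theta+\la AF\tau_\xi\sin\theta$.

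The form $\varpi$ vanishes along the sides of $D_+$, and it equals
$d(\sin\Theta)$ along the top. Hence
$\sin\Theta(\xi)=|\int_{\gamma_\xi}\varpi|$. The path $\gamma_\xi$ has length at
most $2r$, so by Lemma~\ref{Lgrad} the oscillation of $\tau$ along it is at most
$C$. With \eqref{F}, this gives
\[
\sin\Theta(\xi)\le C\la r\Big(q+\frac{c^2}{q}\Big)(\xi,0).
\]
Let $E$ be the set of $\xi\in(0,\pi)$ with $q(\xi,0)\notin(c/2,2c)$. On $E$ we
have $q+c^2/q\le C|F|$, and so $\sin\Theta\le Cr|\Theta'|$. Lemmas \ref{Lgrad}
and \ref{Langle} then yield
\[
|\tau_\xi(\xi,0)|\le\frac{C\,\Theta}{r}
\le\frac{C\,\Theta}{\sin\Theta}\,|\Theta'|
\le\frac{C}{\sin\delta}\,|\Theta'|\qquad\text{for }\xi\in E.
\]
Outside $E$, the monotone function $\tau(\cdot,0)$ varies by at most $\log4$.
Since $\int_0^\pi|\Theta'|\le2\pi$, we conclude that
$t\le\log4+C/\sin\delta$.
\end{proof}

We now write Problem~\ref{Prob}, with general $g$, as a fixed point equation that
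remains nondegenerate at amplitude zero. Set
\[
\tau=\log q_0+tv,\qquad\theta=t\vt.
\]
Let $\Yc$ be the Banach space of $U=(\la,\rho_0,v,\vt)$, where
$\la,\rho_0\in\R$, the functions $v,\vt\in C^{1/2}(D)$ are $2\pi$-periodic and
respectively even and odd in $\xi$, and $v(0,0)=0$. Let $\Oc$ be the set of
$(t,g,U)\in[0,\infty)\times\R\times\Yc$ such that $\la,\rho_0>0$, the formulas
\eqref{y} and \eqref{bern} define $y$ and $\rho$ on all of $D$, and $M<1$ there.
This set is relatively open, and $y,\rho\in C^{1/2}(D)$ depend continuously on
its points.

On $\Oc$ we define
\[
S:=\frac{\sin(t\vt)}{t},\qquad
\Pi(\xi):=\frac{p(\rho_0)-p(\rho(\xi,0))}{t},\qquad
\overline\Pi:=\frac{\int_0^\pi\Pi/q\,d\xi}{\int_0^\pi1/q\,d\xi},
\]
with the integrals taken along the top. These quantities extend continuously to
$t=0$, the first two as elements of $C^{1/2}$. To see this for $\Pi$, put
$e=\frac12q^2+gy$ and $e_0=\frac12q_0^2$. On the top,
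\[
\Pi=\Big(q_0^2\,\frac{e^{2tv}-1}{2t}+g\la\int_0^\xi\frac Sq\,d\xi'\Big)
\int_0^1R\big(e_0+s(e-e_0)\big)\,ds.
\]

Let $T(t,g,U)=(\hat v,\hat\vt)$ be the solution of the linear problem
\begin{equation}\label{lin}
\begin{gathered}
\hat\vt_\xi=\rho\hat v_\eta,\qquad\hat\vt_\eta=-A\hat v_\xi+f,\qquad
f:=\frac{g\la S}{\rho qa^2},\\
\hat\vt(\xi,0)=\la\int_0^\xi\frac{\Pi-\overline\Pi}{q}\,d\xi',\qquad
\hat\vt(\xi,-h)=0,\qquad\hat v(0,0)=0.
\end{gathered}
\end{equation}
To construct it, solve $(\hat\vt_\xi/\rho)_\xi+((\hat\vt_\eta-f)/A)_\eta=0$ with
these Dirichlet data, which are odd and periodic. There is a unique periodic
solution. It is odd and belongs to $C^{1,1/2}(D)$ by
\cite[Theorems 8.33 and 8.34]{GT}. The form
$A^{-1}(f-\hat\vt_\eta)\,d\xi+\rho^{-1}\hat\vt_\xi\,d\eta$ is then closed, and
its first coefficient is odd in $\xi$. So it has an even periodic primitive
$\hat v$. The map $T$ is continuous from $\Oc$ into $C^{1,1/2}\times C^{1,1/2}$.

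Finally, let
\[
G(t,g,U):=\Big(v(\pi,0)+1,\ \ p(\rho_0)-t\overline\Pi-P,\ \ (v,\vt)-T(t,g,U)\Big)\in\Yc.
\]
The map $T$ gains one derivative in every H\"older class. Hence the zeros of $G$
are smooth, and a sequence of zeros that converges in $\Oc$ converges in every
$C^k$. Each zero of $G$ gives a solution of Problem~\ref{Prob} with
$\tau(0,0)-\tau(\pi,0)=t$. For $t=0$ this solution is a uniform stream.

With $t_*$ as in Proposition~\ref{Pcross}, consider the set
\[
\Sigma:=\big\{(t,U):\ 0\le t\le t_*,\ \ G(t,0,U)=0,\ \ v_\xi\le0\text{ in }D_+\big\}.
\]
Its points with $t>0$ are monotone solutions of amplitude $t$.

\begin{lemma}\label{LSigma}
The set $\Sigma$ is compact and relatively open among the zeros of
$G(\cdot,0,\cdot)$ with $t\le t_*$. At each of its points,
$V:=-\rho v_\xi/\sin\xi$ is positive on $D$. It has exactly one point $(0,U_1)$
with $t=0$, and $U_1$ is a nondegenerate zero of $G(0,0,\cdot)$.
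\end{lemma}

\begin{proof}
At $t=g=0$ the coefficients in \eqref{lin} are constant, $f=0$, and
$\Pi=\rho_0q_0^2v$. So $T$ is linear in the trace of $v$ on the top, and it
depends smoothly on $\la$ and $\rho_0$. The second component of $G$ vanishes only
for $\rho_0=\rho_*$.

For this value of $\rho_0$, let $k=\sqrt{1-m^2}/\rho_*$. The pairs
\[
\big(\cos j\xi\,\cosh jk(\eta+h),\ \ \rho_*k\sin j\xi\,\sinh jk(\eta+h)\big),
\qquad j\ge1,
\]
solve the first line of \eqref{lin}. Hence the $j$th Fourier coefficient of
$\hat v(\cdot,0)$ is $\la/\la_j$ times that of $v(\cdot,0)$, where
\[
\la_j:=\frac{jk\tanh(jkh)}{q_0}.
\]
These numbers increase strictly with $j$. So at a zero of $G(0,0,\cdot)$ we have
$\la=\la_j$ for some $j$, and $v(\cdot,0)$ is a nonzero multiple of
$\cos j\xi-1$. Monotonicity forces $j=1$ and
\[
v=\frac12\Big(\frac{\cos\xi\,\cosh k(\eta+h)}{\cosh kh}-1\Big).
\]
This determines $U_1$, and $V>0$ there.

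Let $(\dot\la,\dot\rho_0,\dot v,\dot\vt)$ be in the kernel of $D_UG(0,0,U_1)$.
The second component gives $\dot\rho_0=0$. In the third component, the first
Fourier mode of the trace gives $\dot\la=0$, and the higher modes show that
$\dot v(\cdot,0)$ is a multiple of $\cos\xi-1$. By the first component this
multiple is zero, and then $(\dot v,\dot\vt)=0$. The derivative is a compact
perturbation of the identity, so it is invertible.

For $t>0$ we have $V=W/t>0$ by Lemma~\ref{Lpos}. Positivity of $V$ is an open
condition on $v\in C^2$, which proves that $\Sigma$ is relatively open.

It remains to prove compactness. On $\Sigma$ we have $-1\le v\le0$ and
$q_0e^{-t_*}\le c\le q_0$. By \eqref{F} and \eqref{lam}, $\la$ stays in a compact
subset of $(0,\infty)$, and so does $\rho_0$. The function $v$ solves a uniformly
elliptic conormal problem with bounded data $\la(\Pi-\overline\Pi)/q$. By the De
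Giorgi--Nash estimate it is bounded in some $C^\mu$. The Schauder estimates for
\eqref{lin} then bound $(v,\vt)$ in $C^{1,\mu}$. So $\Sigma$ is precompact in
$\R\times\Yc$. By \eqref{gas} its limit points lie in $\Oc$, and therefore in
$\Sigma$.
\end{proof}

We will use the Leray--Schauder continuation theorem \cite{LS,Ma} in the
following form. Let $N\subset[0,t_*]\times\Yc$ be bounded and relatively open.
Suppose that $(t,U)\mapsto U-\mathcal G(t,U)$ is a compact map on $\overline N$,
that $\mathcal G$ has no zeros on the relative boundary of $N$, and that
$\mathcal G(0,\cdot)$ has nonzero degree on the slice $t=0$. Then a compact
connected set of zeros of $\mathcal G$ meets both $\{t=0\}$ and $\{t=t_*\}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{LSigma} and the continuity of $T$, we can choose a small
neighborhood $N$ of $\Sigma$ in $[0,t_*]\times\Yc$, and $g_0>0$, with two
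properties. First, for $(t,U)\in\overline N$ and $|g|\le g_0$, the map $G$ is
defined and bounded, and $T$ is bounded in $C^{1,1/2}$. Thus $G$ is a compact
perturbation of the identity there. Second, the zeros of $G(\cdot,0,\cdot)$ in
$\overline N$ are exactly the points of $\Sigma$.

If $g_n\to0$, any sequence of zeros of $G(\cdot,g_n,\cdot)$ in $\overline N$ has
a subsequence that converges, in every $C^k$, to a point of $\Sigma$. After
reducing $g_0$, we may therefore assume that all zeros in $\overline N$ with
$|g|\le g_0$ satisfy:
\begin{enumerate}
\item[(a)] they do not lie on the relative boundary of $N$;
\item[(b)] $\Gamma<0$ if $t=t_*$;
\item[(c)] $\ka'<0$ on $(0,\pi)$ if $t>0$.
\end{enumerate}
Property (b) follows from Proposition~\ref{Pcross} and the continuity of
\eqref{Gamma}. For (c), differentiate $\ka=P-p(\rho)$ along the top:
\[
\ka'=\rho\,(q^2\tau_\xi+gy_\xi)
=-t\sin\xi\,\Big(q^2V-\frac{g\la\rho}{q}\,\frac{S}{\sin\xi}\Big).
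\]
For small $g_0$, the term $q^2V$ has a uniform positive lower bound. The quotient
$|S|/\sin\xi\le|\vt|/\sin\xi$ is uniformly bounded, because $\vt$ is bounded in
$C^1$ and vanishes at $\xi=0,\pi$. This gives (c).

By Lemma~\ref{LSigma}, the degree of $G(0,0,\cdot)$ on the slice $t=0$ of $N$ is
$\pm1$. By (a), the same holds for $G(0,g,\cdot)$ when $|g|\le g_0$. Fix such a
$g$. The continuation theorem gives a compact connected set $\Kc$ of zeros that
meets $\{t=0\}$ and $\{t=t_*\}$. On its points with $t=0$ we have
$\Gamma=\la/q_0>0$, and on those with $t=t_*$ we have $\Gamma<0$.

Let $\Cc_0$ be a connected component of $\Kc\cap\{\Gamma>0\}$ that contains a
point with $t=0$, and let $\Cc$ be its closure. In a compact connected metric
space, the closure of each component of a proper open subset meets the complement
of that subset \cite[Chapter V]{Na}. Hence $\Cc$ contains a point with
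$\Gamma=0$, and necessarily $t>0$ there.

By (c) and Lemma~\ref{Lgeo}, the points of $\Cc_0$ are waves with embedded
surface, and the points of $\Cc$ with $\Gamma=0$ are waves with a splash as
described in (i). At the latter $\max\Theta>\pi/2$, so the nearby waves in
$\Cc_0$ overhang. This proves (i) and (ii). Statement (iii) follows from
$q=e^\tau>0$, from (c), and from $0<\Theta<\pi$. When $g=0$ we have
$\Cc\subset\Sigma$, and then $M\le m$ by \eqref{gas}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

For each integer $n\ge1$, take the wave with a splash given by Theorem~\ref{T1}
for $g=0$ and $h=n$. It is a monotone solution $(\la_n,\rho_{0,n},\tau_n,\theta_n)$
with $\Gamma=0$.

All the constants in Section~\ref{Smono} and Proposition~\ref{Pcross} are
independent of $h\ge1$. So the amplitudes are bounded, the functions $\tau_n$ are
uniformly bounded, and $\la_n$ and $\rho_{0,n}$ stay in compact subsets of
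$(0,\infty)$. Also $|\theta_n|\le\pi$. Local De Giorgi--Nash and Schauder
estimates, as in Lemma~\ref{LSigma}, bound all derivatives on compact subsets of
$\{\eta\le0\}$, uniformly for large $n$.

A subsequence therefore converges smoothly on compact sets to a solution of
\eqref{sysa} and \eqref{sysb} in the closed lower half-plane. In the limit, $\tau$
is bounded, $\tau_\xi\le0$ for $0\le\xi\le\pi$, and $\Gamma=0$. Moreover
$M\le m$, with equality at the troughs.

The function $\tau$ is not constant on the top. Otherwise $\Theta'$ would be
constant, so that $\Theta\equiv0$ and $\Gamma>0$. The maximum principle argument
of Lemma~\ref{Lpos} then gives $W>0$, and hence $\ka'<0$ on $(0,\pi)$.

We next look at the behavior at infinity. For $j\ge0$, the supremum and the
infimum of $\tau$ over $\{\eta\le-j\}$ are attained on $\{\eta=-j\}$, because the
same holds for each $\tau_n$ with $n>j$. Let $O_j$ be their difference. Harnack's
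inequality \cite[Theorem 8.20]{GT} on the cylinder gives $O_{j+1}\le\mu_0O_j$,
with $\mu_0<1$ independent of $j$. So $\tau$ converges exponentially to a
constant. By interior estimates, $\nabla\tau$ and $\nabla\theta$ decay
exponentially, and so does $\theta$, which vanishes on $\xi=0$. By \eqref{z}, $y$
is comparable to $\eta$ as $\eta\to-\infty$.

It remains to find the points identified by $z$, which is a local diffeomorphism
and the local $C^1$ limit of the maps $z_n$. Suppose that two distinct interior
points had the same image. Then $z_n$ would fail to be injective in the interior
for large $n$, contrary to Lemma~\ref{Lgeo}. An interior point and a boundary
point cannot have the same image either: since $z$ is open at the interior point,
a small displacement would produce two interior points with the same image.

For pairs of points on the top, we argue as in Lemma~\ref{Lgeo}. The conditions
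$\ka'<0$ and $\Gamma=0$ imply that $0<\Theta<\pi$ on $(0,\pi)$, and that $X$ has
exactly one zero $\xi_*$ there, with $X''(\xi_*)>0$. The bound $x\le\Lambda/2$
for $0\le\xi\le\pi$ passes to the limit. It is strict at $(\xi,0)$ for
$0<\xi<\pi$, because $x_\eta<0$ at such points. As $y(\cdot,0)$ increases
strictly on $[0,\pi]$, the only identified pairs are $(2\pi k\pm\xi_*,0)$. The
limit is thus a wave with a splash. \qed

\section{Proof of Theorem~\ref{T3}}\label{S5}

As in the incompressible case \cite{Sp}, the point is that the pressure is
minimal on the surface. We regard the enthalpy $H=H(\rho)$ as a function on
$\overline\Omega$. The equations read
\[
(u\cdot\nabla)u+\nabla H=-g\,e_2,\qquad\nabla\cdot u=-a^{-2}\,u\cdot\nabla H.
\]
Take the divergence of the first and insert the second. Since $\nabla u$ is
symmetric, we obtain
\[
\Delta H-u\cdot\nabla\big(a^{-2}\,u\cdot\nabla H\big)=-|\nabla u|^2\le0.
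\]
The left-hand side is a linear operator applied to $H$, with bounded coefficients
and no term of order zero. Its principal part is
$\Delta-a^{-2}u_iu_j\partial_i\partial_j$, which is uniformly elliptic because
$\max M<1$.

On the bed, $\partial_yH=-g<0$. So $H$ is not constant, and its minimum is not
attained on the bed. By the strong maximum principle the minimum is attained on
$\Sc$, where $H$ is constant because $\sigma=0$. Hopf's lemma gives
$\partial_nH<0$ at every point of $\Sc$.

Parametrize $\Sc$ by arc length with the fluid on its right, and let $\Theta$ be
the angle of its tangent. Then $\Theta'=\ka$ and $n=(-\sin\Theta,\cos\Theta)$.
The normal component of the momentum equation is
\[
|u|^2\ka+g\cos\Theta=-\partial_nH>0.
\]
Thus $\Theta'>0$ wherever $\cos\Theta\le0$. Since $\Sc$ is embedded and periodic,
its tangent has zero total turning over a period, so $\Theta$ is periodic. A
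periodic function cannot have positive derivative at every point of a nonempty
level set. Therefore $\cos\Theta>0$ everywhere, and $\Sc$ is a graph. \qed

\end{document}
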